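\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=\alph*)}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\Delta t}
\newcommand{\by}{\mathbf y}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
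\newcommand{\bone}{\mathbf 1}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\OO}{\mathcal O}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An Order Barrier for the Global Stability of Positive and Conservative Time Integrators on Nonlinear Production-Destruction Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lyapunov stability theory of modified Patankar--Runge--Kutta (MPRK) schemes describes the iterates near a steady state, mostly for linear problems. We determine up to which order stability can be global for nonlinear production-destruction systems. The test problems are the networks $\by'=\bA\bphi(\by)$ with increasing kinetics, all of whose solutions converge to a steady state. We prove that every MPRK, Runge--Kutta or Rosenbrock method of order at least two has a spurious periodic orbit on such a network, with smooth kinetics that are arbitrarily $\mathcal C^1$-close to linear ones. If the method satisfies the usual linear stability condition, this orbit is attracting. Order one is attained. The modified Patankar--Euler scheme converges to the correct steady state for all positive initial values and all time step sizes if the kinetic orders do not exceed two, and the bound two is sharp. A damped variant covers any other bound. Finally, we show that second order becomes possible if the scheme may use exact integrals of the kinetics in place of point values.
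\end{abstract}

\section{Introduction}\label{sec:intro}

Many models in chemistry and ecology describe positive quantities that are converted into each other. They lead to conservative production-destruction systems (PDS)
\[
y_i'=\sum_{j\ne i}\bigl(p_{ij}(\by)-p_{ji}(\by)\bigr),\qquad i=1,\dots,N,
\]
where $p_{ij}\ge0$ is the flow from constituent $j$ to constituent $i$. Modified Patankar--Runge--Kutta (MPRK) schemes keep the approximations positive and their sum constant for every time step size, at the cost of one linear system per stage. They were introduced in \cite{BDM03}. Families of order two and three followed in \cite{KM18a,KM18b}, and the deferred correction schemes (MPDeC) of \cite{OT20} reach any order.

These schemes are nonlinear even on linear problems, so their stability does not follow from Dahlquist's equation. Izgin, Kopecz and Meister \cite{IKM22a} used center manifolds to prove that, for linear systems of two equations, the second order MPRK22($\alpha$) schemes are Lyapunov stable for all time step sizes. The approach was extended to larger linear systems in \cite{IKM22b}, to further schemes in \cite{HIKMS23,IO23}, and to a particular nonlinear PDS in \cite{IKM22c}. All these results require an initial value close to a steady state. The outlook of \cite{IKM22a} names nonlinear systems and global stability as goals. In \cite{IKMS23} it was observed that some schemes with negative coefficients are only locally stable, and it was conjectured that nonnegative coefficients make stability global on linear systems.

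Here we ask which schemes are globally stable on \emph{nonlinear} PDS. The test problems should have trivial long time behavior, so that any failure is due to the scheme. We let each flow depend only on the constituent that is consumed, $p_{ij}(\by)=a_{ij}\varphi_j(y_j)$, and obtain
\begin{equation}\label{eq:test}
\by'=\bA\bphi(\by),\qquad \bphi(\by)=(\varphi_1(y_1),\dots,\varphi_N(y_N))^T .
\end{equation}
Throughout, $\bA$ is irreducible, $a_{ij}\ge0$ for $i\ne j$, and $\bone^T\bA=\bzero$. The \emph{kinetics} $\varphi_i\in\mathcal C^1([0,\infty))$ are strictly increasing with $\varphi_i(0)=0$. Every positive solution of \eqref{eq:test} tends to the unique steady state with the same mass $\bone^T\by$, see Lemma~\ref{lem:ode}. We denote by $\mathcal K(m)$ the class of all systems \eqref{eq:test} whose \emph{kinetic orders} are at most $m$, that is,
\[
\frac{y\,\varphi_i'(y)}{\varphi_i(y)}\le m\qquad\text{for all }y>0\text{ and }i=1,\dots,N.
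\]
Linear and Michaelis--Menten kinetics belong to $\mathcal K(1)$. The power law $y^m$ and Hill kinetics with exponent $m\ge1$ belong to $\mathcal K(m)$.

We write an MPRK scheme as $\bY_1=\by^n$,
\begin{equation}\label{eq:mprk}
Y_{k,i}=y_i^n+\dt\sum_{l<k}\alpha_{kl}\sum_{j\ne i}\Bigl(p_{ij}(\bY_l)\frac{Y_{k,j}}{\sigma_{k,j}}-p_{ji}(\bY_l)\frac{Y_{k,i}}{\sigma_{k,i}}\Bigr),\qquad k=2,\dots,s+1,
\end{equation}
and $\by^{n+1}=\bY_{s+1}$, with $\sum_l\alpha_{s+1,l}=1$. In terms with $\alpha_{kl}<0$ the two quotients change places, as in \cite{OT20}. The denominators are $\sigma_{k,i}=\sigma_k(Y_{1,i},\dots,Y_{k-1,i})$ with smooth positive functions $\sigma_k$ satisfying $\sigma_k(x,\dots,x)=x$. A denominator that is computed from an additional linear system counts as a stage. This form contains MPRK22($\alpha$), the third order schemes of \cite{KM18b} and all MPDeC schemes. The case $s=1$ is the modified Patankar--Euler (MPE) scheme.

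Our main result, Theorem~\ref{thm:barrier}, implies that for no $m>1$ is a scheme \eqref{eq:mprk} of order two or higher globally stable on $\mathcal K(m)$ for all time step sizes. Neither more stages nor other denominators can change this, and the same holds for all Runge--Kutta and Rosenbrock methods. The counterexamples are arbitrarily $\mathcal C^1$-close to linear systems and exactly linear near the steady state, so the local theory cannot detect them. In the other direction, Theorem~\ref{thm:mpe} shows that MPE is globally stable on $\mathcal K(2)$ for all time step sizes, and it provides a first order scheme with this property on each $\mathcal K(m)$. Among the methods considered, the maximal order is therefore exactly one.

The classical barriers of order one concern a single step. Bolley and Crouzeix \cite{BC78} proved such a barrier for the unconditional positivity of linear methods. Spijker \cite{Spijker83} proved one for unconditional contractivity in general norms, see also \cite{Kraaijevanger91}. These results do not exclude convergence to the steady state. For example, the Radau IIA methods of higher order are neither positive nor contractive in the 1-norm, but they reach the steady state of every linear PDS. For nonlinear problems that are dissipative in an inner product norm, they are contractive at every order \cite{BB79}. Theorem~\ref{thm:barrier} asks only for convergence of the iterates, and it includes the nonlinear schemes that were designed to avoid the Bolley--Crouzeix barrier. We are not aware of an earlier barrier of this kind.

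Spurious orbits of particular methods are a classical subject \cite{SH98}. The idea of prescribing a cycle first and then interpolating a nonlinearity through it has been used for the discrete time Kalman conjecture \cite{SC21} and for the heavy ball method \cite{GTD23}. What has to be added here is a mechanism that works for all methods of order two at once, with an arbitrarily weak nonlinearity and within the class \eqref{eq:test}.

The paper is organized as follows. Section~\ref{sec:barrier} introduces a general class of time integrators and proves the barrier. In Section~\ref{sec:schemes} we apply it to the schemes above, prove the global stability of the first order schemes, and show that the barrier disappears if integrals of the kinetics are available.

\section{Global stability and an order barrier for conservative time integration schemes}\label{sec:barrier}

\begin{defn}\label{def:global}
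A one-step scheme with time step size $\dt$ is \emph{globally stable} for \eqref{eq:test} if the following holds.
\begin{enumerate}
\item Every steady state $\by^*>\bzero$ is a Lyapunov stable fixed point.
\item For every $\by^0>\bzero$ the iterates converge to the steady state with mass $\bone^T\by^0$.
\end{enumerate}
It is \emph{unconditionally globally stable} on $\mathcal K(m)$ if it is globally stable for all systems in $\mathcal K(m)$ and all $\dt>0$.
\end{defn}

The differential equation itself has these properties. This is well known for compartmental systems \cite{MKO78}. We include a proof because the Lyapunov function is needed in Section~\ref{sec:schemes}.

\begin{lem}\label{lem:ode}
\begin{enumerate}
\item For each positive mass, \eqref{eq:test} has exactly one steady state $\by^*>\bzero$.
\item Let $\bF^*=\bphi(\by^*)$. The function
\begin{equation}\label{eq:V}
V(\by)=\sum_{i=1}^N\int_{y_i^*}^{y_i}\Bigl(1-\frac{F_i^*}{\varphi_i(x)}\Bigr)\dd x
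\end{equation}
is strictly convex and nonnegative, vanishes at $\by^*$, and has compact sublevel sets in $\R^N_{>0}$. For all $\bF>\bzero$ we have
\[
\mathcal D(\bF):=-\sum_{i=1}^N\Bigl(1-\frac{F_i^*}{F_i}\Bigr)(\bA\bF)_i\ge0,
\]
with equality only if $\bF$ is a multiple of $\bF^*$.
\item The steady state $\by^*$ is Lyapunov stable, and all positive solutions with the mass of $\by^*$ converge to it.
\end{enumerate}
\end{lem}
\begin{proof}
By the Perron--Frobenius theorem, the kernel of $\bA$ is spanned by a vector $\boldsymbol\pi>\bzero$. Hence the positive steady states are given by $y_i^*=\varphi_i^{-1}(\lambda\pi_i)$ with $0<\lambda<\min_i(\sup\varphi_i/\pi_i)$. Their mass increases continuously from $0$ to $\infty$, which proves a).

The integrands in \eqref{eq:V} are strictly increasing and vanish at $y_i^*$. Since $\varphi_i(x)=\OO(x)$ near zero, each integral tends to infinity for $y_i\to0$ as well as for $y_i\to\infty$. This gives the properties of $V$. The matrix with entries $a_{ij}F_j^*$ has zero row and column sums. With $r_i=F_i/F_i^*$ it follows that
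\[
\mathcal D(\bF)=\sum_{i\ne j}a_{ij}F_j^*\Bigl(\frac{r_j}{r_i}-1\Bigr)=\sum_{i\ne j}a_{ij}F_j^*\Bigl(\frac{r_j}{r_i}-1-\log\frac{r_j}{r_i}\Bigr).
\]
All terms of the last sum are nonnegative. By irreducibility they vanish only if all $r_i$ are equal. Finally, $\frac{\mathrm d}{\mathrm dt}V(\by)=-\mathcal D(\bphi(\by))$, and c) follows from LaSalle's invariance principle.
\end{proof}

\subsection{Sampling schemes}

All counterexamples will be \emph{cyclic systems}
\begin{equation}\label{eq:cyclic}
y_j'=\nu\bigl(\varphi_{j-1}(y_{j-1})-\varphi_j(y_j)\bigr),\qquad j\in\Z/N\Z,\quad\nu>0 .
\end{equation}
These are upwind discretizations of a scalar conservation law, and we call $\nu\dt$ the Courant number. The Fourier vectors $v_j^{(q)}=e^{-2\pi\ii qj/N}$ satisfy
\begin{equation}\label{eq:modes}
\dt\,\bA\bv^{(q)}=z\bv^{(q)},\qquad \dt\,\bA^T\bv^{(q)}=\bar z\bv^{(q)},\qquad z=\nu\dt\,\bigl(e^{2\pi\ii q/N}-1\bigr).
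\end{equation}

A method of Runge--Kutta type sees the kinetics only near its stage vectors $\bY_1,\dots,\bY_s$. Suppose that we apply it to the linear system, but return $\bY_k+\bet_k$ in place of $\bY_k$ whenever it asks for $\bphi(\bY_k)$. The next definition collects the properties of this perturbed step that we need. A polynomial always means a polynomial in $z$ and $\bar z$ with real coefficients. The variable $\bar z$ is only needed for Patankar schemes with negative coefficients.

\begin{defn}\label{def:sampling}
A one-step scheme is a \emph{sampling scheme} if there are numbers $c_1,\dots,c_s\in\R$, a polynomial $Q$ with $Q(0)=1$, and functions $R,S_l,R_k,S_{kl}$, $1\le k,l\le s$, each of them a polynomial divided by $Q$, with the following properties. As $z\to0$,
\begin{equation}\label{eq:consistency}
R_k=1+c_kz+\OO(\abs z^2),\qquad S_{kl},S_l=\OO(\abs z),\qquad\sum_{l=1}^sS_l=z+\OO(\abs z^2).
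\end{equation}
Moreover, let $N$, $\nu$ and $\dt$ be such that $Q$ does not vanish at an eigenvalue \eqref{eq:modes}. Then there are $\R^N$-valued $\mathcal C^1$-maps $\bG(\by,\bet)$ and $\bY_k(\by,\bet)$, defined for $(\by,\bet)=(\by,\bet_1,\dots,\bet_s)$ near $(\bone,\bzero)$, such that:
\begin{enumerate}
\item If for each $k$ we have $\bphi(\bx)=\bx+\bet_k$ for all $\bx$ near $\bY_k(\by,\bet)$, then one step of the scheme for \eqref{eq:cyclic} leads from $\by$ to $\bG(\by,\bet)$.
\item We have $\bG(\bone,\bzero)=\bY_k(\bone,\bzero)=\bone$ and $\bone^T\bG(\by,\bet)=\bone^T\by$.
\item For a Fourier vector $\bv$ with eigenvalue $z$, the derivatives of $\bG$ and $\bY_k$ at $(\bone,\bzero)$ map $(x\bv,\xi_1\bv,\dots,\xi_s\bv)$ to
\[
\Bigl(R(z)x+\sum_lS_l(z)\xi_l\Bigr)\bv\qquad\text{and}\qquad\Bigl(R_k(z)x+\sum_lS_{kl}(z)\xi_l\Bigr)\bv,
\]
respectively.
\end{enumerate}
The scheme has \emph{order at least $p$} if $R(z)=e^z+\OO(\abs z^{p+1})$.
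\end{defn}

The function $R$ is the stability function in the sense of \cite{IKM22a,IKM22b}. For a fully implicit method, a) means that $\bY_k(\by,\bet)$ and $\bG(\by,\bet)$ solve the equations of the method. Remark~\ref{rem:rk} addresses uniqueness. Positivity of the scheme is not assumed.

\subsection{The order barrier}

The idea of the proof is as follows. A second order scheme transports a long wave around the cycle with very little loss, so a tiny periodic forcing suffices to sustain the wave. An autonomous system can imitate this forcing. During one period, the scheme evaluates $\varphi_j$ at finitely many points, some while $y_j$ rises and some while it falls. If these points are well separated, we can prescribe the values of $\varphi_j$ there and barely change its slope. They are not separated for all $j$, so we force only selected constituents.

In this subsection we fix a sampling scheme of order at least two. The integer $M$ is the period, and we put
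\[
\omega=\frac{2\pi}M,\qquad N=M^3 .
\]
The symbol $\OO$ refers to $M\to\infty$. The response of the linearized scheme to a forcing of frequency $\omega$ is described by
\begin{equation}\label{eq:T}
T(z)=\frac{\sum_le^{\ii\omega c_l}S_l(z)}{e^{\ii\omega}-R(z)},\qquad T_k(z)=R_k(z)T(z)+\sum_le^{\ii\omega c_l}S_{kl}(z).
\end{equation}
For $r\in\Z$ let $z_r$ be the eigenvalue \eqref{eq:modes} with $q=1+Mr$. The first lemma tunes the Courant number so that $z_0$ is nearly resonant, while the other $z_r$ remain harmless.

\begin{lem}\label{lem:resonance}
There is a finite set $\mathcal Z\subset\Z\setminus\{0\}$, depending only on the scheme, and for every large $M$ there is a Courant number $\nu\dt=M^2+\OO(1)$, such that the following holds.
\begin{enumerate}
\item All eigenvalues $z$ of $\dt\bA$ satisfy $Q(z)\ne0$ and $R(z)\ne e^{\ii\omega}$, and the nonzero ones satisfy $R(z)^M\ne1$.
\item The numbers $\zeta=1/T(z_0)$ and $\Lambda_k=\zeta T_k(z_0)$ satisfy $\zeta=\OO(\omega^3)$ and $\Lambda_k=e^{\ii\omega c_k}+\OO(\omega^2)$.
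\item If $(b_r)_{r\in\Z}$ is a fixed sequence that vanishes on $\mathcal Z$ and decays faster than every power of $\abs r$, then
\[
\sum_{r\ne0}\abs{b_r}\Bigl(\abs{T(z_r)}+\sum_k\abs{T_k(z_r)}\Bigr)=\OO(1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $R=U/Q$, and let $K\ge1$ bound the degrees of $Q$ and of all numerators. Since the coefficients are real and the order is at least two, there is a $\gamma\in\R$ with
\[
R(\ii x)=e^{\ii x}+\gamma(\ii x)^3+\OO(x^4)=e^{\ii(x-\gamma x^3)}+\OO(x^4)\qquad\text{for real }x\to0.
\]
We choose $\nu\dt=tM^2$ with $t$ in the interval $I=[1+\gamma\omega^2,\,1+\gamma\omega^2+\omega^3]$. The eigenvalues are then $tw_q$ with $w_q=M^2(e^{2\pi\ii q/N}-1)$.

\emph{Choice of $t$.} For each $q$, the expressions
\begin{equation}\label{eq:polys}
Q(tw_q)\qquad\text{and}\qquad e^{\ii\omega}Q(tw_q)-U(tw_q)
\end{equation}
are polynomials of degree at most $K$ in the real variable $t$. Their values at $t=0$ are $1$ and $e^{\ii\omega}-1$. Together they have at most $2KN$ complex roots. Hence at least half of $I$ has distance at least $\varrho=\omega^3/(8KN)$ from all these roots. For $w_q\ne0$, the equation $R(tw_q)^M=1$ has only finitely many solutions $t$, because $R(tw_q)=1+tw_q+\OO(t^2)$ is a nonconstant rational function of $t$. We take $t$ in the said part of $I$, different from these solutions. This proves a).

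For every root $\tau$ we have $\abs{1-t/\tau}\ge\abs{\tau-t}/(\abs{\tau-t}+2)\ge\varrho/3$. Factorizing the polynomials \eqref{eq:polys} shows that their moduli are at least $\abs{e^{\ii\omega}-1}(\varrho/3)^K$. Since $\abs{tw_q}=\OO(M^2)$, there is a constant $K'$ with
\begin{equation}\label{eq:crude}
\abs{T(z)}+\sum_k\abs{T_k(z)}\le M^{K'}\qquad\text{for all eigenvalues $z$ of $\dt\bA$.}
\end{equation}

\emph{The resonant mode.} We have $z_0=\ii t\omega+\OO(\omega^4)$ and $t\omega-\gamma(t\omega)^3=\omega+\OO(\omega^4)$, so that $R(z_0)=e^{\ii\omega}+\OO(\omega^4)$. By \eqref{eq:consistency}, the numerator of $T(z_0)$ in \eqref{eq:T} is $\ii\omega+\OO(\omega^2)$. This gives $\zeta=\OO(\omega^3)$ and
\[
\Lambda_k=R_k(z_0)+\OO(\omega^4)=e^{\ii\omega c_k}+\OO(\omega^2).
\]

\emph{The other modes.} Both $Q(2\pi\ii r)$ and $(Q-U)(2\pi\ii r)$ are nonzero polynomials in $r$. Let $\mathcal Z$ be the set of nonzero integers at which one of them vanishes. On the remaining nonzero integers, both are bounded away from zero. Now let $r\notin\mathcal Z$ with $0<\abs r\le M^{1/(K+2)}$. Then $z_r=2\pi\ii r+\OO(\omega r^2)$, and therefore
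\begin{align*}
Q(z_r)&=Q(2\pi\ii r)+\OO(\omega\abs r^{K+1}),\\
e^{\ii\omega}Q(z_r)-U(z_r)&=(Q-U)(2\pi\ii r)+\OO(\omega\abs r^{K+1}).
\end{align*}
The error terms tend to zero uniformly in these $r$. Hence $T(z_r)$ and $T_k(z_r)$ are $\OO(\abs r^{2K})$, and the corresponding part of the sum in c) is bounded. The sum of $\abs{b_r}$ over $\abs r>M^{1/(K+2)}$ decays faster than every power of $M$, so the rest is bounded by \eqref{eq:crude}.
\end{proof}

The second lemma finds positions $\theta$ on the cycle at which the stage values of the wave are separated. We use the index set $\mathcal I=(\{1,\dots,s\}\times\Z)\cup\{*\}$ and define
\begin{equation}\label{eq:phasors}
f_{(k,n)}=e^{\ii\omega(n+c_k)},\qquad g_{(k,n)}=\Lambda_ke^{\ii\omega n},\qquad f_*=g_*=0 .
\end{equation}
The index $*$ stands for the steady state.

\begin{lem}\label{lem:separation}
There is a $\delta\in(0,\frac12)$, depending only on the scheme, and for every large $M$ there is a $\theta^*\in\R$, such that the following holds. If $\iota,\iota'\in\mathcal I$ satisfy $f_\iota\ne f_{\iota'}$ and $\dist(\theta-\theta^*,\Z)\le\delta$, then
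\[
\abs{f_\iota-f_{\iota'}}\ge\delta\omega\qquad\text{and}\qquad\bigl|\re\bigl((g_\iota-g_{\iota'})e^{-\ii\omega\theta}\bigr)\bigr|\ge\frac{\delta\omega}\pi\abs{f_\iota-f_{\iota'}} .
\]
\end{lem}
\begin{proof}
Let $\iota=(k,n)$, $\iota'=(k',n')$ and $d=n+c_k-n'-c_{k'}$. By periodicity we may assume $\abs d\le M/2$. Since $f_\iota\ne f_{\iota'}$, we have $d\ne0$, and hence $\abs d\ge d_0$ with a constant $d_0>0$ that depends only on $c_1,\dots,c_s$. Furthermore,
\[
f_\iota-f_{\iota'}=2\ii\sin(\omega d/2)\,e^{\ii\omega(n+n'+c_k+c_{k'})/2},\qquad\abs{f_\iota-f_{\iota'}}\ge\frac{2\omega\abs d}\pi .
\]
By Lemma~\ref{lem:resonance}~b) we can write $g_\iota-g_{\iota'}=(f_\iota-f_{\iota'})(1+\rho)$, where $\rho=\OO(\omega/\abs d)$ depends only on $k$, $k'$ and $n-n'$. For large $M$ we have $\abs\rho\le\frac12$, and thus
\begin{equation}\label{eq:sine}
\bigl|\re\bigl((g_\iota-g_{\iota'})e^{-\ii\omega\theta}\bigr)\bigr|\ge\tfrac12\abs{f_\iota-f_{\iota'}}\,\abs{\sin(\omega(a-\theta))}
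\end{equation}
with
\[
a=\frac{n+n'}2+\frac{c_k+c_{k'}}2+\frac{\arg(1+\rho)}\omega .
\]
The last term is at most $C_1/\abs d$ in modulus, with a constant $C_1$ depending only on the scheme. For $\iota=(k,n)$ and $\iota'=*$ we have $\abs{f_\iota-f_{\iota'}}=1$, and \eqref{eq:sine} holds with $a=n+\arg(\Lambda_k)/\omega+M/4$.

We regard all these numbers $a$ as points of the circle $\R/\frac12\Z$. Fix an integer $D\ge1$ with $D\ge8s^2C_1$. The points that come from pairs with $\abs d\ge D$ lie in $s^2$ arcs of total length at most $\frac14$, centered at the points $(c_k+c_{k'})/2$. The other pairs contribute at most $s^2(2D+1)+s$ points. Removing these arcs and points leaves a set of length at least $\frac14$ with at most $J=s^2(2D+2)+s$ components. This set contains an open arc of length $4\delta$, where $\delta=\min\{1/(16J),\,2d_0/\pi\}$. Let $\theta^*$ be its midpoint.

If $\dist(\theta-\theta^*,\Z)\le\delta$, then $\dist(a-\theta,\frac12\Z)\ge\delta$ for all $a$. Therefore
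\[
\abs{\sin(\omega(a-\theta))}\ge\frac{2\omega}\pi\dist\Bigl(a-\theta,\frac M2\Z\Bigr)\ge\frac{2\omega\delta}\pi ,
\]
and the claim follows from \eqref{eq:sine}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:barrier}
For every sampling scheme of order at least two there is a constant $C$ with the following property. For every $\dt>0$ and every sufficiently large integer $M$ there is a cyclic system \eqref{eq:cyclic} with $N=M^3$, $\nu\dt=M^2+\OO(1)$ and kinetics $\varphi_j\in\mathcal C^\infty$ such that
\[
\abs{\varphi_j'-1}\le CM^{-2},\qquad\varphi_j(y)=y\quad\text{near $y=1$ and outside $[\tfrac14,\tfrac74]$},
\]
for which the following statements hold.
\begin{enumerate}
\item The scheme has a positive, nonconstant, $M$-periodic orbit with the same mass as the steady state $\bone$.
\item If $\abs{R(z)}<1$ for $\re z<0$, this orbit is asymptotically stable within the hyperplane $\bone^T\by=N$.
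\end{enumerate}
In particular, for no $m>1$ is the scheme unconditionally globally stable on $\mathcal K(m)$.
\end{thm}
\begin{proof}
Take $\nu$, $\mathcal Z$, $\zeta$, $\Lambda_k$ from Lemma~\ref{lem:resonance} and $\delta$, $\theta^*$ from Lemma~\ref{lem:separation}.

\emph{Step 1: the forcing.} Choose $\beta_0\in\mathcal C_c^\infty(-\delta,\delta)$ with integral one, and let $\beta$ be the $1$-periodic extension of
\[
\prod_{r\in\mathcal Z}\Bigl(1+\frac1{(2\pi r)^2}\frac{\mathrm d^2}{\mathrm d\theta^2}\Bigr)\beta_0 .
\]
This real function does not depend on $M$. In its Fourier series $\beta(\theta)=\sum_rb_re^{-2\pi\ii r\theta}$ we have $b_0=1$, and the sequence $(b_r)$ satisfies the assumptions of Lemma~\ref{lem:resonance}~c). With $\theta_j=j/M^2$ we define the vector $\hat\bxi$ by
\[
\hat\xi_j=\zeta\,\beta(\theta_j-\theta^*)\,e^{-\ii\omega\theta_j},\qquad\text{so that}\qquad\hat\bxi=\zeta\sum_{r\in\Z}b_re^{2\pi\ii r\theta^*}\bv^{(1+Mr)} .
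\]
The forcing in stage $k$ of step $n$ is $\bxi_k^n=\re(f_{(k,n)}\hat\bxi)$. We write $\bxi^n=(\bxi_1^n,\dots,\bxi_s^n)$.

\emph{Step 2: the linear response.} Let
\begin{align*}
\bx^n&=\re\Bigl(e^{\ii\omega n}\zeta\sum_rb_re^{2\pi\ii r\theta^*}T(z_r)\bv^{(1+Mr)}\Bigr),\\
\bX_k^n&=\re\Bigl(e^{\ii\omega n}\zeta\sum_rb_re^{2\pi\ii r\theta^*}T_k(z_r)\bv^{(1+Mr)}\Bigr).
\end{align*}
These vectors are $M$-periodic in $n$. By \eqref{eq:T} and Definition~\ref{def:sampling}~c) they satisfy
\begin{equation}\label{eq:linear}
\bx^{n+1}=\bD\bG(\bone,\bzero)(\bx^n,\bxi^n),\qquad\bX_k^n=\bD\bY_k(\bone,\bzero)(\bx^n,\bxi^n).
\end{equation}
Since $1+Mr$ is never a multiple of $N$, all $\bx^n$ lie in $H=\{\bx\in\R^N\mid\bone^T\bx=0\}$. Separating the term $r=0$ and using Lemma~\ref{lem:resonance}~b) and c), we obtain
\begin{equation}\label{eq:wave}
x_j^n=\cos(\omega(n-\theta_j))+\OO(\omega^3),\qquad X_{k,j}^n=\re\bigl(g_{(k,n)}e^{-\ii\omega\theta_j}\bigr)+\OO(\omega^3),
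\end{equation}
uniformly in $j$, $k$ and $n$.

\emph{Step 3: the forcing as a function of the stage values.} Fix $j$. For $\iota=(k,n)$ write $X_\iota=X_{k,j}^n$ and $\xi_\iota=\xi_{k,j}^n$, and put $X_*=\xi_*=0$. We claim that
\begin{equation}\label{eq:lipschitz}
\abs{\xi_\iota-\xi_{\iota'}}\le C_2\,\omega^2\abs{X_\iota-X_{\iota'}}\qquad\text{for all }\iota,\iota'\in\mathcal I,
\end{equation}
with a constant $C_2$ independent of $j$ and $M$. The left hand side vanishes if $\beta(\theta_j-\theta^*)=0$ or $f_\iota=f_{\iota'}$. Otherwise Lemma~\ref{lem:separation} applies with $\theta=\theta_j$. Its lower bound is at least $\delta^2\omega^2/\pi$ and thus dominates the error term in \eqref{eq:wave}. For large $M$ we get
\[
\abs{X_\iota-X_{\iota'}}\ge\frac{\delta\omega}{2\pi}\abs{f_\iota-f_{\iota'}},\qquad\text{whereas}\qquad\abs{\xi_\iota-\xi_{\iota'}}\le\abs\zeta\norm\beta_\infty\abs{f_\iota-f_{\iota'}} .
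\]
Since $\zeta=\OO(\omega^3)$, this proves \eqref{eq:lipschitz}.

There are finitely many points $(X_\iota,\xi_\iota)$, and they satisfy $\abs{X_\iota}\le\frac98$ and $\xi_\iota=\OO(\omega^3)$. We add the points $(\pm\frac32,0)$ and join neighboring points by smooth curves that are constant near both ends and at most twice as steep as the chord. By \eqref{eq:lipschitz}, this yields a function $\chi_j\in\mathcal C^\infty(\R)$ with support in $[-\frac32,\frac32]$ such that
\begin{equation}\label{eq:chi}
\abs{\chi_j'}\le CM^{-2},\qquad\chi_j=\xi_{k,j}^n\ \text{ near }X_{k,j}^n,\qquad\chi_j=0\ \text{ near }0 .
\end{equation}
For $0<\mu\le\frac12$ we define the kinetics
\begin{equation}\label{eq:kinetics}
\varphi_j(y)=y+\mu\,\chi_j\Bigl(\frac{y-1}\mu\Bigr).
\end{equation}
They have the properties stated in the theorem, whatever the value of $\mu$.

\emph{Step 4: the nonlinear scheme.} From now on $M$ is fixed. Consider the maps
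\[
\Gamma_\mu^n(\bx)=\mu^{-1}\bigl(\bG(\bone+\mu\bx,\mu\bxi^n)-\bone\bigr),\qquad\Pi_\mu=\Gamma_\mu^{M-1}\circ\dots\circ\Gamma_\mu^0 .
\]
They map $H$ into $H$ by Definition~\ref{def:sampling}~b). As $\mu\to0$, the map $\Gamma_\mu^n$ converges in $\mathcal C^1$ on bounded sets to the affine map $\Gamma^n_0(\bx)=\bD\bG(\bone,\bzero)(\bx,\bxi^n)$. By \eqref{eq:linear}, the limit $\Pi_0$ has the fixed point $\bx^0\in H$. Its linear part on $H$ has the eigenvalues $R(z)^M$, where $z$ runs through the nonzero eigenvalues of $\dt\bA$. None of them is $1$, by Lemma~\ref{lem:resonance}~a). The implicit function theorem therefore gives fixed points $\bx_\mu^0\in H$ of $\Pi_\mu$ with $\bx_\mu^0\to\bx^0$ as $\mu\to0$.

Set $\bx_\mu^{n+1}=\Gamma_\mu^n(\bx_\mu^n)$ and $\by^n=\bone+\mu\bx_\mu^n$. This sequence is $M$-periodic, and
\[
\bx_\mu^n\to\bx^n,\qquad\mu^{-1}\bigl(\bY_k(\by^n,\mu\bxi^n)-\bone\bigr)\to\bX_k^n\qquad\text{as }\mu\to0.
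\]
For small $\mu$, it follows from \eqref{eq:chi} and \eqref{eq:kinetics} that $\bphi(\bx)=\bx+\mu\bxi_k^n$ for all $\bx$ near $\bY_k(\by^n,\mu\bxi^n)$. By Definition~\ref{def:sampling}~a), $(\by^n)$ is an orbit of the scheme for the autonomous system \eqref{eq:cyclic}. It is positive and has mass $N$, and it is not constant because of \eqref{eq:wave}. This proves a).

The same argument applies to all initial values close to $\by^0$. Near $\by^0$, the map describing $M$ steps is thus $\by\mapsto\bone+\mu\Pi_\mu((\by-\bone)/\mu)$. As $\mu\to0$, the eigenvalues of its Jacobian at $\by^0$, restricted to $H$, tend to the numbers $R(z)^M$. The nonzero eigenvalues $z$ of $\dt\bA$ have negative real parts, so b) follows for small $\mu$.

Finally, with $\varepsilon=CM^{-2}$ we have $\varphi_j'\le1+\varepsilon$ and $\varphi_j(y)\ge(1-\varepsilon)y$. The system therefore belongs to $\mathcal K(m)$ for any given $m>1$ once $M$ is large.
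\end{proof}

\begin{rem}\label{rem:local}
Near the steady state $\bone$, the scheme for the system of Theorem~\ref{thm:barrier} coincides with the scheme for the linear system $\by'=\bA\by$. Every local stability result for linear systems therefore remains true for it. The periodic orbit exists in spite of this.
\end{rem}

\begin{rem}
The theorem produces a periodic orbit with $\varepsilon\nu\dt=\OO(1)$, where $\varepsilon$ bounds $\abs{\varphi_j'-1}$. This relation cannot be improved for the class of sampling schemes. To see this, consider a step $\bw=\bu+\dt\bA\bF$ of the implicit midpoint rule, $\bF=\bphi(\frac{\bu+\bw}2)$, for \eqref{eq:cyclic}. The function $E(\by)=\sum_j\int_0^{y_j}\varphi_j$ satisfies
\[
E(\bw)-E(\bu)\le\bF^T(\bw-\bu)+\frac\varepsilon4\norm{\bw-\bu}_2^2=\Bigl(\frac\varepsilon4-\frac1{2\nu\dt}\Bigr)\norm{\bw-\bu}_2^2 .
\]
Hence this method has no positive nonconstant periodic orbit if $\varepsilon\nu\dt<2$.
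\end{rem}

\section{Global stability of modified Patankar schemes}\label{sec:schemes}

\subsection{Schemes of order two and higher}

To apply Theorem~\ref{thm:barrier}, we have to verify Definition~\ref{def:sampling}.

\begin{prop}\label{prop:class}
Every MPRK scheme \eqref{eq:mprk}, every consistent Runge--Kutta method and every consistent Rosenbrock method is a sampling scheme. If its classical order is at least two, then so is its order in the sense of Definition~\ref{def:sampling}.
\end{prop}
\begin{proof}
In each case, we define $\bG$ and $\bY_k$ by the equations of the method, with $\bphi(\bY_l)$ replaced by $\bY_l+\bet_l$. Once these equations are shown to be uniquely solvable near $(\bone,\bzero)$, properties a) and b) of Definition~\ref{def:sampling} are immediate.

Each stage of \eqref{eq:mprk} is a linear system with a nonsingular M-matrix, so the stages depend smoothly on $(\by,\bet)$ near $(\bone,\bzero)$. Let $\alpha_k^+$ be the sum of the positive coefficients $\alpha_{kl}$, and let $\alpha_k^-$ be the sum of the moduli of the negative ones. Put $\lambda_{kl}=\partial_l\sigma_k(1,\dots,1)$, so that $\sum_l\lambda_{kl}=1$. With $W_j=Y_{k,j}/\sigma_{k,j}$, the term with index $l$ in equation $j$ contains the factor
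\[
\nu\bigl(\varphi_{j-1}W_{j-1}-\varphi_jW_j\bigr)\quad\text{if }\alpha_{kl}\ge0,\qquad\nu\bigl(\varphi_{j-1}W_j-\varphi_jW_{j+1}\bigr)\quad\text{if }\alpha_{kl}<0,
\]
where the kinetics are evaluated at $\bY_l$. We linearize at $(\bone,\bzero)$ in the direction $(x\bv,\xi_1\bv,\dots,\xi_s\bv)$ and use \eqref{eq:modes}. The derivative of $\bY_k$ is then $X_k\bv$, where $X_1=x$ and
\begin{equation}\label{eq:symbols}
X_k=x+z\sum_{l<k}\alpha_{kl}(X_l+\xi_l)+(\alpha_k^+z+\alpha_k^-\bar z)\Bigl(X_k-\sum_{l<k}\lambda_{kl}X_l\Bigr).
\end{equation}
This gives c) with $Q=\prod_k(1-\alpha_k^+z-\alpha_k^-\bar z)$. By induction we have $X_k=x+\OO(\abs z)$, so the last term of \eqref{eq:symbols} is $\OO(\abs z^2)$. Hence
\[
X_k=x+z\sum_l\alpha_{kl}(x+\xi_l)+\OO(\abs z^2),
\]
which is \eqref{eq:consistency} with $c_k=\sum_l\alpha_{kl}$.

For a Runge--Kutta method with matrix $\mathcal A$ and weights $\mathbf b$, the equations are linear in $(\by,\bet)$. With $\mathbf B(z)=(\mathbf I-z\mathcal A)^{-1}$ and $Q=\det(\mathbf I-z\mathcal A)$ we have
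\[
(R_k)=\mathbf B\bone,\qquad(S_{kl})=z\mathbf B\mathcal A,\qquad(S_l)=z\mathbf b^T\mathbf B,\qquad R=1+z\mathbf b^T\mathbf B\bone,
\]
and \eqref{eq:consistency} follows from $\mathbf b^T\bone=1$.

A Rosenbrock method \cite[Section IV.7]{HW96} uses the Jacobian at $\bY_1=\by$, which equals $\bA$ in the situation of Definition~\ref{def:sampling}~a). The perturbed step reads
\[
\bY_k=\by+\sum_{l<k}\alpha_{kl}\mathbf K_l,\qquad\mathbf K_k=\dt\bA\Bigl(\bY_k+\bet_k+\sum_{l\le k}\gamma_{kl}\mathbf K_l\Bigr),\qquad\bG=\by+\sum_kb_k\mathbf K_k .
\]
Here $Q=\prod_k(1-\gamma_{kk}z)$. The amplitude of $\mathbf K_k$ is $z(x+\xi_k)+\OO(\abs z^2)$, which gives \eqref{eq:consistency}.

It remains to compare the two notions of order. For a linear cyclic system, $\bG(\by,\bzero)$ is a smooth function of $(\by,\dt)$ near $(\bone,0)$. If the classical order is at least two, its Taylor polynomial of degree two in $\dt$ agrees with that of $e^{\dt\bA}\by$. Differentiation with respect to $\by$ shows $R(\dt\lambda)=e^{\dt\lambda}+\OO(\dt^3)$ for every eigenvalue $\lambda$ of $\bA$. As $N$ varies, the directions of these eigenvalues are dense in the left half plane. The Taylor terms of $R(z)-e^z$ of degree at most two therefore vanish identically.
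\end{proof}

\begin{cor}\label{cor:barrier}
Let $m>1$.
\begin{enumerate}
\item No MPRK scheme \eqref{eq:mprk}, Runge--Kutta method or Rosenbrock method of order at least two is unconditionally globally stable on $\mathcal K(m)$.
\item For every $\alpha\ge\frac12$ and $\dt>0$, the MPRK22($\alpha$) scheme has an attracting spurious periodic orbit for some system in $\mathcal K(m)$. The same holds for every A-stable Runge--Kutta or Rosenbrock method of order at least two.
\end{enumerate}
Here, attracting means asymptotically stable among the states of equal mass.
\end{cor}
\begin{proof}
Part a) follows from Proposition~\ref{prop:class} and Theorem~\ref{thm:barrier}. For MPRK22($\alpha$) we have, see \cite{IKM22a,IKM22b},
\[
R(z)=\frac{2-2\alpha z-z^2}{2(1-z)(1-\alpha z)} .
\]
At $z=\ii x$, the squared modulus of the denominator exceeds that of the numerator by $(4\alpha^2-1)x^4\ge0$. The maximum principle gives $\abs{R(z)}<1$ for $\re z<0$, and it gives the same for A-stable methods. Hence Theorem~\ref{thm:barrier}~b) applies.
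\end{proof}

\begin{rem}\label{rem:rk}
For Runge--Kutta and Rosenbrock methods, the maps $\bG$ and $\bY_k$ are linear. Step 4 of the proof then works with $\mu=\frac12$, and the amplitude of the spurious oscillation is about half the steady state.

Suppose in addition that all eigenvalues of the Runge--Kutta matrix have positive real parts, as for the Gauss and Radau IIA methods. Then the functions $S_{kl}$ are bounded on the left half plane. Since $\bA$ is normal, the stage equations
\[
\bY_k=R_k(\dt\bA)\by+\sum_lS_{kl}(\dt\bA)\bigl(\bphi(\bY_l)-\bY_l\bigr)
\]
define a contraction in the Euclidean norm for large $M$, where we set $\varphi_j(y)=y$ for $y<0$. Their solution is thus unique, and the orbit does not result from choosing a wrong root.
\end{rem}

\begin{rem}\label{rem:ncs}
Definition~\ref{def:sampling} requires the linearization to depend on $\nu$ and $\dt$ only through $z$. This excludes the MPRK22ncs($\alpha$) schemes, which are also studied in \cite{IKM22a}. On \eqref{eq:cyclic} their Jacobian has the eigenvalues
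\[
\frac1{1-z}\Bigl(1-\frac{z^2}{2(1+\alpha\nu\dt)}\Bigr).
\]
For fixed $z$ and growing Courant number, this tends to the stability function of the implicit Euler method. These schemes therefore drop to first order in the regime used above, and we make no claim about their global stability.
\end{rem}

\subsection{First order schemes}

We now show that order one can be attained. The following criterion compares the numerical flux with a harmonic mean of the kinetics.

\begin{lem}\label{lem:criterion}
Let $\bPhi\colon\R^N_{>0}\times\R^N_{>0}\to\R^N$ be continuous with $\bPhi(\bu,\bu)=\bphi(\bu)$. Suppose that for every $\bu>\bzero$ the scheme produces a vector $\bw>\bzero$ such that $\bF=\bPhi(\bu,\bw)$ is positive and
\begin{equation}\label{eq:criterion}
\bw=\bu+\dt\bA\bF,\qquad\int_{u_i}^{w_i}\frac{\mathrm dx}{\varphi_i(x)}\ge\frac{w_i-u_i}{F_i}\quad\text{for }i=1,\dots,N.
\end{equation}
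Then $V(\bw)\le V(\bu)-\dt\,\mathcal D(\bF)$ for every steady state $\by^*>\bzero$, and the scheme is globally stable.
\end{lem}
\begin{proof}
From \eqref{eq:V} and \eqref{eq:criterion} we obtain
\[
V(\bw)-V(\bu)\le\sum_i\Bigl(1-\frac{F_i^*}{F_i}\Bigr)(w_i-u_i)=-\dt\,\mathcal D(\bF).
\]
By Lemma~\ref{lem:ode}~b), $\by^*$ is thus a Lyapunov stable fixed point.

Now let $\by^*$ have the mass of $\by^0$, which the scheme conserves. The iterates stay in a compact subset of $\R^N_{>0}$, and $\mathcal D(\bF^n)\to0$ for $\bF^n=\bPhi(\by^n,\by^{n+1})$. Let $(\bu,\bw)$ be an accumulation point of the pairs $(\by^n,\by^{n+1})$, and put $\bF=\bPhi(\bu,\bw)$. By the formula for $\mathcal D$ in the proof of Lemma~\ref{lem:ode} and irreducibility, all quotients $(F_j^n/F_j^*)/(F_i^n/F_i^*)$ tend to one. Hence $\bF$ is a multiple of $\bF^*$, and $\bw=\bu+\dt\bA\bF=\bu$. It follows that $\bphi(\bu)=\bF$ lies in the kernel of $\bA$. So $\bu$ is a steady state with the mass of $\by^*$, that is, $\bu=\by^*$.
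\end{proof}

For $\kappa\ge1$ we define the scheme MPE($\kappa$) by
\begin{equation}\label{eq:mpe}
\by^{n+1}=\by^n+\dt\bA\bF,\qquad F_i=\varphi_i(y_i^n)\Bigl(1+\kappa\,\frac{y_i^{n+1}-y_i^n}{y_i^n}\Bigr).
\end{equation}
For $\kappa=1$ this is the MPE scheme of \cite{BDM03}. In general, it takes an MPE step of size $\kappa\dt$ and moves only the fraction $1/\kappa$ of the way. It needs one linear system per step and is a first order sampling scheme with $R(z)=1+z/(1-\kappa z)$.

\begin{thm}\label{thm:mpe}
Let $\kappa\ge1$.
\begin{enumerate}
\item MPE($\kappa$) is unconditionally positive and conservative, and it is unconditionally globally stable on $\mathcal K(\kappa+1)$. In particular, MPE is unconditionally globally stable on $\mathcal K(2)$.
\item Suppose that the kinetic order of $\varphi$ exceeds two at some point $x>0$. Then the steady state $(x,x)^T$ of the system $y_1'=-y_2'=\varphi(y_2)-\varphi(y_1)$ is an unstable fixed point of MPE for all large $\dt$.
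\end{enumerate}
\end{thm}
\begin{proof}
Write $\bu=\by^n$, $\bw=\by^{n+1}$ and $\mathbf E=\diag\bigl(u_i/\varphi_i(u_i)\bigr)$. Then \eqref{eq:mpe} is equivalent to
\[
(\mathbf E-\kappa\dt\bA)\bF=\bu,\qquad\bw=\Bigl(1-\frac1\kappa\Bigr)\bu+\frac1\kappa\mathbf E\bF .
\]
The matrix $\mathbf E-\kappa\dt\bA$ has nonpositive off-diagonal entries and positive column sums, so it is a nonsingular M-matrix. Hence $\bF>\bzero$ and $\bw>\bzero$. The mass is conserved because $\bone^T\bA=\bzero$.

To verify \eqref{eq:criterion}, we drop the index $i$ and put $W=w/u$. In the class $\mathcal K(\kappa+1)$, the function $x^{\kappa+1}/\varphi(x)$ is nondecreasing. Both for $w\ge u$ and for $w<u$, this implies
\[
\int_u^w\frac{\mathrm dx}{\varphi(x)}\ge\frac{u^{\kappa+1}}{\varphi(u)}\int_u^w\frac{\mathrm dx}{x^{\kappa+1}}=\frac u{\kappa\varphi(u)}\bigl(1-W^{-\kappa}\bigr).
\]
Bernoulli's inequality gives $W^\kappa\ge1+\kappa(W-1)=F/\varphi(u)>0$. The right hand side is therefore at least
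\[
\frac u{\kappa\varphi(u)}\Bigl(1-\frac{\varphi(u)}F\Bigr)=\frac{w-u}F ,
\]
and Lemma~\ref{lem:criterion} proves a).

In the situation of b), the Jacobian of the MPE step at $(x,x)^T$ has the eigenvector $(1,-1)^T$ with eigenvalue
\[
1-\frac{2\dt\,\varphi'(x)}{1+2\dt\,\varphi(x)/x}.
\]
For $\dt\to\infty$ this tends to $1-x\varphi'(x)/\varphi(x)<-1$. A fixed point whose Jacobian has an eigenvalue outside the closed unit disk is unstable \cite[Theorem 1.3.7]{SH98}.
\end{proof}

Theorems~\ref{thm:barrier} and \ref{thm:mpe}, the latter with $\kappa=\max\{1,m-1\}$, together answer the question posed in the introduction.

\begin{cor}\label{cor:exact}
For every $m>1$, the highest order of a sampling scheme that is unconditionally globally stable on $\mathcal K(m)$ is one. It is attained by an unconditionally positive and conservative scheme with one linear system per step.
\end{cor}

\subsection{A second order scheme that integrates the kinetics}

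The proof of Theorem~\ref{thm:barrier} exploits that the scheme cannot see the kinetics between its stage values. This assumption cannot be dropped. Requiring equality in \eqref{eq:criterion} leads to the implicit scheme
\begin{equation}\label{eq:harmonic}
\by^{n+1}=\by^n+\dt\bA\bPhi(\by^n,\by^{n+1}),\qquad\Phi_i(\bu,\bw)=\Bigl(\int_0^1\frac{\mathrm d\tau}{\varphi_i(u_i+\tau(w_i-u_i))}\Bigr)^{-1}.
\end{equation}
It is built on a discrete gradient of $V$ in the sense of \cite{MQR99}, and it does not require knowledge of $\by^*$.

\begin{prop}\label{prop:harmonic}
For every system \eqref{eq:test}, every $\dt>0$ and every $\by^n>\bzero$, equation \eqref{eq:harmonic} has a unique positive solution. The scheme is conservative and globally stable, and it has order two for smooth kinetics.
\end{prop}
\begin{proof}
Fix $\bu>\bzero$. The function $\Phi_i$ is increasing in $w_i$ and tends to zero as $w_i\to0$, because $1/\varphi_i$ is not integrable at zero. We extend it continuously by zero for $w_i\le0$.

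Let $\bw$ solve $\bw=\bu+h\bA\bPhi(\bu,\bw)$ with $0\le h\le\dt$. If $w_i\le0$, then $\Phi_i=0$, and the equation gives $w_i\ge u_i>0$, a contradiction. All solutions are thus positive and have the mass of $\bu$. They are in particular bounded uniformly in $h$, and the homotopy invariance of the Brouwer degree yields a solution for $h=\dt$.

Let $\bw$ and $\tilde\bw$ be two solutions, and let $\mathcal J=\{i\mid w_i>\tilde w_i\}$. Then
\[
\sum_{i\in\mathcal J}(w_i-\tilde w_i)=\dt\sum_{j=1}^N\Bigl(\sum_{i\in\mathcal J}a_{ij}\Bigr)\bigl(\Phi_j(\bu,\bw)-\Phi_j(\bu,\tilde\bw)\bigr)\le0,
\]
since in each term the two factors have opposite signs or vanish. Hence $\mathcal J$ is empty, and $\bw=\tilde\bw$ by symmetry.

Global stability follows from Lemma~\ref{lem:criterion}. Finally, $\bPhi(\bu,\bw)=\bphi(\frac{\bu+\bw}2)+\OO(\norm{\bw-\bu}^2)$, so one step differs from a step of the implicit midpoint rule by $\OO(\dt^3)$.
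\end{proof}

The integral in \eqref{eq:harmonic} is elementary for power laws and for Michaelis--Menten kinetics. If it is replaced by any fixed quadrature rule that is exact for linear functions, the result is a sampling scheme with $R(z)=(2+z)/(2-z)$. By Theorem~\ref{thm:barrier}, global stability is then lost.

\section{Summary and outlook}

We have determined the highest order at which MPRK schemes, Runge--Kutta methods and Rosenbrock methods can be globally stable for all time step sizes on the nonlinear systems \eqref{eq:test}. Every such method of order at least two has spurious periodic orbits on systems that are arbitrarily close to linear ones. For MPRK22($\alpha$) and for A-stable methods these orbits attract. The local theory initiated in \cite{IKM22a} thus has no global counterpart on $\mathcal K(m)$, $m>1$, beyond first order. At first order it has one: MPE is unconditionally globally stable for kinetic orders up to two, and MPE($\kappa$) for kinetic orders up to $\kappa+1$.

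The counterexamples are large and stiff, and their kinetics are tailored to the scheme and the time step size. For Patankar schemes, the proof gives oscillations of small amplitude only. The barrier therefore does not rule out globally stable higher order schemes for a fixed dimension or for a special family of kinetics, such as linear or mass action kinetics. Multistep methods, exponential integrators and schemes with limiters lie outside Definition~\ref{def:sampling}. It would be interesting to know whether the barrier persists for concave kinetics, and which order can be reached by positive and globally stable schemes that use integrals of the kinetics, as \eqref{eq:harmonic} does.

\end{document}
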